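\documentclass[12pt]{amsart}

\usepackage[headings]{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarkn*}{Remark on Notation}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Boundary Representations via a Trace Inequality]{Boundary Representations of Positive Matrices in the Hardy Space via a Trace Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herr, Jorgensen, and Weber proved that every singular probability measure $\mu$ on the circle gives a boundary representation to infinitely many positive matrices in the Hardy space, some of which are projections of the Szeg\H{o} kernel and some of which are not. We give an elementary, self-contained proof. It rests on two short estimates for the sequence produced by the Kaczmarz algorithm: singularity forces this sequence to zero in $L^1(\mu)$, and a trace inequality then forces it to zero in $L^2(\mu)$. These replace the theorems of Fatou, F.~and M.~Riesz, Clark, and Kwapie\'n and Mycielski that lie behind the original proof.
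\end{abstract}
\maketitle

\section{Introduction}

The Szeg\H{o} kernel of the disc can be recovered from its boundary values by integrating against Lebesgue measure. Other kernels stand in the same relation to singular measures. For the quaternary Cantor measure, Dutkay and Jorgensen \cite{DJ11} built such a kernel from the orthonormal basis of exponentials found in \cite{JP98}. The ternary Cantor measure has no such basis. Nevertheless, Herr, Jorgensen, and Weber \cite{HJW19} showed that it, and every other singular probability measure, represents infinitely many kernels. Our purpose is to derive their theorem from elementary Hilbert space geometry.

We regard the Hardy space $H^2$ as the space of power series $\sum_{n\geq0}c_nz^n$ on the unit disc $\mathbb{D}$ with finite norm $(\sum\abs{c_n}^2)^{1/2}$. It has the Szeg\H{o} kernel $k_z(w)=(1-\overline{z}w)^{-1}$ as its reproducing kernel. By the \emph{$H^2$ kernel} of a closed subspace we mean its reproducing kernel in the inherited norm, that is, the orthogonal projection of $k_z$ onto it. The backward shift is $S^\ast F(z)=(F(z)-F(0))/z$. A bounded analytic function $b$ is \emph{inner} if its boundary function in $L^2(dx)$ has modulus one, and we then write $\mathcal{H}(b)=H^2\ominus bH^2$.

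\begin{remarkn*}
Measures are finite positive Borel measures on the circle, which is parametrized by $[0,1)$, and ``singular'' refers to Lebesgue measure $dx$. We put $e_n(x)=e^{2\pi inx}$. Norms and inner products without a subscript are those of $L^2(\mu)$.
\end{remarkn*}

\begin{definition}
An analytic function $F$ on $\mathbb{D}$ has \emph{$L^2(\mu)$-boundary function} $F^\ast$ if $F(re_1)\to F^\ast$ in $L^2(\mu)$ as $r\to1^-$. The set $\mathcal{K}(\mu)$ consists of the positive matrices (positive semidefinite kernels) $K_z(w)$ on $\mathbb{D}$ for which every $K_z^\ast$ exists and
\[ K_z(w)=\ip{K_z^\ast}{K_w^\ast}\qquad(z,w\in\mathbb{D}). \]
\end{definition}

\begin{definition}
A sequence $\{u_n\}_{n\geq0}$ in $L^2(\mu)$ is a \emph{frame} with bounds $\alpha,\beta>0$ if $\alpha\norm{f}^2\leq\sum\abs{\ip{f}{u_n}}^2\leq\beta\norm{f}^2$ for all $f$, and is \emph{Bessel} if the upper estimate holds. It is \emph{dextrodual} to $\{e_n\}$ if $f=\sum_{n\geq0}\ip{f}{u_n}e_n$ in norm for all $f$.
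\end{definition}

\begin{definition}
The \emph{Kaczmarz sequence} of a probability measure $\mu$ is given by
\begin{equation}\label{gs}
g_0=1,\qquad g_N=e_N-\sum_{n<N}\ip{e_N}{e_n}g_n.
\end{equation}
We also associate to $\mu$ the functions
\[ C(z)=\int\frac{d\mu}{1-ze_{-1}},\qquad b(z)=b_\mu(z)=1-\frac{1}{C(z)}\qquad(z\in\mathbb{D}). \]
\end{definition}

Since $\re C>1/2$, we have $\abs{b}<1$. Moreover $(1+b)/(1-b)=2C-1$ is the Herglotz integral of $\mu$, so this is the same $b$ as in \cite{HJW19}.

The existence theorem of \cite{HJW19} is spread over several statements (Theorems 1, 2, and 5, Propositions 1--3, and Corollaries 1--4 in the first arXiv version). We gather them here.

\begin{thmalpha}[\cite{HJW19}]\label{main}
Let $\mu$ be a singular probability measure.
\begin{enumerate}
\item[(a)] The function $b$ is inner, and $V_\mu f(z)=\sum_{n\geq0}\ip{f}{g_n}z^n$ defines a unitary operator from $L^2(\mu)$ onto $\mathcal{H}(b)$ with inverse $F\mapsto F^\ast$. The $H^2$ kernel of $\mathcal{H}(b)$ belongs to $\mathcal{K}(\mu)$ and equals
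\begin{equation}\label{kb}
k^b_z(w)=\frac{1-\overline{b(z)}b(w)}{1-\overline{z}w}=\sum_{m,n\geq0}\ip{g_n}{g_m}\overline{z}^nw^m.
\end{equation}
\item[(b)] If $Y_0,\dots,Y_N$ are pairwise orthogonal closed subspaces of $\mathcal{H}(b)$, where $N\geq0$, then the $H^2$ kernel of $\bigoplus_{j=0}^Nb^jY_j$ belongs to $\mathcal{K}(\mu)$.
\item[(c)] Let $\lambda$ be a singular probability measure with Kaczmarz sequence $\{h_n\}$. Suppose that $d\mu=\varphi\,d\lambda$, with $0<A\leq\varphi\leq B$ on $M=\{\varphi>0\}$. Then the functions $u_n=h_n/\varphi$ form a frame in $L^2(\mu)$ with bounds $1/B$ and $1/A$, dextrodual to $\{e_n\}$. The space
\[ J(\lambda)=\Big\{\sum_{n\geq0}\ip{f}{u_n}z^n: f\in L^2(\mu)\Big\} \]
is closed in $H^2$, and $F\mapsto\norm{F^\ast}$ is an equivalent norm on it. The reproducing kernel for this norm belongs to $\mathcal{K}(\mu)$ and equals
\begin{equation}\label{K}
K_z(w)=\sum_{m,n\geq0}\ip{u_n}{u_m}\overline{z}^nw^m.
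\end{equation}
It is not an $H^2$ kernel unless $\lambda=\mu$. If $\lambda(M)=1$, then $J(\lambda)=\mathcal{H}(b_\lambda)$ as sets; otherwise $J(\lambda)$ is not $S^\ast$-invariant.
\end{enumerate}
Each of \textup{(b)} and \textup{(c)} yields infinitely many members of $\mathcal{K}(\mu)$.
\end{thmalpha}

The depth of Theorem \ref{main} lies in the fact that $\{g_n\}$ is dextrodual to $\{e_n\}$. In \cite{HJW19} this is quoted from Herr and Weber \cite{HW17}, who deduce it from the F.~and M.~Riesz theorem and a theorem of Kwapie\'n and Mycielski \cite{KM01}. The latter is proved by translating convergence of the Kaczmarz algorithm into the statement that $b$ is inner, and then applying Fatou's theorem on the Poisson integral of a singular measure; see also \cite{HS05}, and \cite{Szw07} for a shorter form of the translation. The expansion also follows from work of Poltoratski\u{\i} \cite{Pol93}. In addition, \cite{HJW19} quotes Clark's theorem \cite{Cla72} for the unitarity of $V_\mu$. Antezana and Garc\'ia \cite{AG19} later gave a shorter derivation of \eqref{kb}, taking the theorems of Clark and Poltoratski\u{\i} as given.

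We assume none of these results. Section \ref{S:trace} proves the expansion from the Pythagorean theorem, Parseval's identity, the Cauchy--Schwarz inequality, and the density of trigonometric polynomials. No analytic function appears there. Lemmas \ref{L1} and \ref{trace} are the part of the argument that we believe to be new. Sections \ref{S:H2} and \ref{S:notH2} then obtain the kernels, by the constructions of \cite{HJW19}. That $b$ is inner and that $V_\mu$ is unitary come out as consequences.

\section{The Kaczmarz Expansion via a Trace Inequality}\label{S:trace}

Let $\mu$ be a probability measure. Consider the following contraction on $L^2(\mu)$ and its adjoint:
\[ Tf=e_{-1}\big(f-\ip{f}{1}\big),\qquad T^\ast f=e_1f-\ip{e_1f}{1}. \]
Put $g_n=T^{\ast n}1$, so that $\ip{T^nf}{1}=\ip{f}{g_n}$. Iterating the orthogonal decomposition $f=\ip{f}{1}+e_1Tf$ gives
\begin{equation}\label{iterate}
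f=\sum_{n<N}\ip{f}{g_n}e_n+e_NT^Nf,\qquad
\norm{f}^2=\sum_{n<N}\abs{\ip{f}{g_n}}^2+\norm{T^Nf}^2.
\end{equation}
Pairing the first identity with $e_N$, for arbitrary $f$, gives \eqref{gs}. Thus $\{g_n\}$ is the Kaczmarz sequence. The second identity shows that it is Bessel with bound $1$, or, on taking adjoints,
\begin{equation}\label{bessel}
\Big\lVert\sum_nc_ng_n\Big\rVert^2\leq\sum_n\abs{c_n}^2.
\end{equation}
Since $g_{n+1}$ is the projection of $e_1g_n$ onto $1^\perp$, we have $\norm{e_1g_n-g_{n+1}}^2=\norm{g_n}^2-\norm{g_{n+1}}^2$. Hence the norms $\norm{g_n}\leq1$ are nonincreasing, and $\norm{e_1g_n-g_{n+1}}\to0$. By the triangle inequality and $\abs{e_1}=1$,
\begin{equation}\label{shift}
\lim_{n\to\infty}\norm{e_kg_n-g_{n+k}}=0\qquad\text{for each }k\in\mathbb{Z}.
\end{equation}

These preliminaries are standard: see \cite{KM01,HS05} for \eqref{iterate}, and \cite{BHJ26} and its references for the description of $\{g_n\}$ as an orbit. We come now to the two estimates.

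\begin{lemma}\label{L1}
If $\mu$ is singular, then $\int\abs{g_n}\,d\mu\to0$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$, and let $Z$ be a Lebesgue-null Borel set with $\mu(Z)=1$. Approximating $\chi_Z$ in $L^2(d\mu+dx)$, we find a trigonometric polynomial $p=\sum_kc_ke_k$ with
\[ \norm{1-p}^2+\sum_k\abs{c_k}^2<\varepsilon^2. \]
For large $n$, write
\[ g_n=(1-p)g_n+\sum_kc_kg_{n+k}+\sum_kc_k(e_kg_n-g_{n+k}). \]
The first term has $L^1(\mu)$ norm at most $\varepsilon$ by Cauchy--Schwarz. In $L^2(\mu)$, and hence in $L^1(\mu)$, the second has norm at most $\varepsilon$ by \eqref{bessel}, and the third tends to $0$ by \eqref{shift}.
\end{proof}

\begin{lemma}\label{trace}
For every $N$, $\displaystyle\sum_{n<N}\norm{g_n}^2\leq2\sum_{n<N}\int\abs{g_n}\,d\mu$.
\end{lemma}

\begin{proof}
Given $f$, put $s=\sum_{n<N}\ip{f}{g_n}e_n$. By \eqref{iterate},
\[ \sum_{n<N}\abs{\ip{f}{g_n}}^2=\norm{f}^2-\norm{f-s}^2\leq2\re\ip{s}{f}=2\re\sum_{n<N}\ip{e_n}{f}\ip{f}{g_n}. \]
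Take the trace, that is, sum over $f$ in an orthonormal basis of $L^2(\mu)$. By Parseval's identity, the result is $\sum_{n<N}\norm{g_n}^2\leq2\re\sum_{n<N}\ip{e_n}{g_n}$. Finally, $\abs{\ip{e_n}{g_n}}\leq\int\abs{g_n}\,d\mu$.
\end{proof}

\begin{theorem}[\cite{Pol93,KM01,HW17}]\label{expansion}
If $\mu$ is a singular probability measure, then every $f\in L^2(\mu)$ satisfies
\[ f=\sum_{n\geq0}\ip{f}{g_n}e_n\quad\text{in norm},\qquad\norm{f}^2=\sum_{n\geq0}\abs{\ip{f}{g_n}}^2. \]
\end{theorem}

\begin{proof}
By monotonicity and the two lemmas,
\[ \norm{g_N}^2\leq\frac1N\sum_{n<N}\norm{g_n}^2\leq\frac2N\sum_{n<N}\int\abs{g_n}\,d\mu\longrightarrow0. \]
In view of \eqref{iterate}, we must show that $E=\{f:\norm{T^nf}\to0\}$ is all of $L^2(\mu)$. It is a closed subspace because $\norm{T}\leq1$, and $f\in E$ if and only if $Tf\in E$. Conjugating $g_{n+1}=T^\ast g_n$ gives $e_{-1}\overline{g_{n+1}}=T(e_{-1}\overline{g_n})$. Thus $T^ne_{-1}=e_{-1}\overline{g_n}\to0$, and $e_{-1}\in E$. Since $Te_k=e_{k-1}-\ip{e_k}{1}e_{-1}$, it follows that $e_k\in E$ if and only if $e_{k-1}\in E$. So $E$ contains $e_k$ for all $k\in\mathbb{Z}$, and these span a dense subspace.
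\end{proof}

\begin{remark*}
Comparing coefficients in \eqref{kb} shows that $\lim\norm{g_n}^2=1-\norm{b}_{H^2}^2$. The two lemmas therefore supply exactly the fact for which \cite{KM01,HS05} turn to function theory. Strong convergence of powers to zero is studied for much more general perturbations of unitary operators in \cite{LT22}, by means of characteristic functions.
\end{remark*}

\section{Kernels in $\mathcal{K}(\mu)$ That Are Projections of the Szeg\H{o} Kernel}\label{S:H2}

Abel summation turns an expansion into a kernel. The next lemma and its proof are a condensed form of \cite[Theorem 4]{HJW19}.

\begin{lemma}\label{abel}
Let $\mu$ be a measure, and let $\{u_n\}\subset L^2(\mu)$ be Bessel and dextrodual to $\{e_n\}$. Define $W:L^2(\mu)\to H^2$ by $Wf(z)=\sum\ip{f}{u_n}z^n$. Then $(Wf)^\ast=f$ for all $f$. With the norm $\norm{F^\ast}$, the range of $W$ is a Hilbert space whose reproducing kernel is \eqref{K}, and this kernel belongs to $\mathcal{K}(\mu)$.
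\end{lemma}

\begin{proof}
The functions $Wf(re_1)=\sum r^n\ip{f}{u_n}e_n$ are the Abel means of a series converging in norm to $f$, so they converge to $f$ as well. Thus $F\mapsto F^\ast$ identifies the range of $W$ with $L^2(\mu)$. Put $G_z=\sum\overline{z}^nu_n$, which converges absolutely since the $u_n$ are bounded in norm, and let $K_z=WG_z$. For $F=Wf$ we have $F(w)=\ip{f}{G_w}=\ip{F^\ast}{K_w^\ast}$, which is the reproducing property. Taking $F=K_z$ gives $K_z(w)=\ip{K_z^\ast}{K_w^\ast}=\ip{G_z}{G_w}$, and this is \eqref{K}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(a)}]
By Theorem \ref{expansion}, $V_\mu$ is an isometry into $H^2$, and Lemma \ref{abel} applies with $u_n=g_n$. Hence the range $R$ of $V_\mu$ is closed, $V_\mu^{-1}F=F^\ast$ on $R$, and the $H^2$ kernel of $R$ belongs to $\mathcal{K}(\mu)$. This kernel is $\ip{G_z}{G_w}$, where $G_z=\sum\overline{z}^ng_n$. It remains to identify the kernel and $R$.

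Equation \eqref{gs} says that $e_N=\sum_{n\leq N}\ip{e_{N-n}}{1}g_n$. Multiplying by $\overline{z}^N$ and summing gives $(1-\overline{z}e_1)^{-1}=\overline{C(z)}G_z$, which rearranges to
\begin{equation}\label{Gz}
\overline{z}e_1G_z=(G_z-1)+\overline{b(z)}.
\end{equation}
Here $G_z-1\perp1$, because $g_n\perp1$ for $n\geq1$. Taking the inner product of \eqref{Gz} at $z$ with \eqref{Gz} at $w$, we get
\[ \overline{z}w\ip{G_z}{G_w}=\ip{G_z}{G_w}-1+\overline{b(z)}b(w). \]
This proves \eqref{kb}.

Consequently the projection $Q$ of $H^2$ onto $R^\perp$ satisfies $Qk_z=k_z-k_z^b=\overline{b(z)}\,bk_z$. Now $b\not\equiv0$, since $C\equiv1$ only for Lebesgue measure. When $b(z)\neq0$, the identity $\norm{Qk_z}_{H^2}^2=(Qk_z)(z)$ reads $\norm{bk_z}_{H^2}=\norm{k_z}_{H^2}$, that is,
\[ \int_0^1(1-\abs{b}^2)\abs{k_z}^2\,dx=0 \]
in terms of boundary functions in $L^2(dx)$. As $\abs{b}\leq1$, it follows that $b$ is inner. The $k_z$ with $b(z)\neq0$ span a dense subspace of $H^2$ by the identity theorem, so $R^\perp=bH^2$ and $R=\mathcal{H}(b)$.
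\end{proof}

The formula for $G_z$ also shows that $V_\mu f(z)=\ip{f}{G_z}=C(z)^{-1}\int f\,(1-ze_{-1})^{-1}\,d\mu$. So $V_\mu$ is the normalized Cauchy transform, which is how it is defined in \cite{HJW19}.

\begin{proof}[Proof of Theorem \ref{main}\textup{(b)}]
Pairing \eqref{Gz} with $1$ gives $b(z)=zV_\mu e_{-1}(z)$, so $b^\ast=1$ in $L^2(\mu)$. Since $b$ is bounded, dominated convergence (for convergence in measure) yields $(bF)^\ast=F^\ast$ whenever $F^\ast$ exists. Since $b$ is inner, the spaces $b^j\mathcal{H}(b)$ are pairwise orthogonal. For $F=\sum b^jF_j$ with $F_j\in Y_j$, part (a) therefore gives
\[ \norm{F^\ast}^2=\Big\lVert\sum_jF_j^\ast\Big\rVert^2=\sum_j\norm{F_j}_{H^2}^2=\norm{F}_{H^2}^2. \]
Hence the $H^2$ kernel $K$ of $\bigoplus b^jY_j$ satisfies $K_z(w)=\ip{K_z}{K_w}_{H^2}=\ip{K_z^\ast}{K_w^\ast}$. In particular, the nonzero orthogonal spaces $b^j\mathcal{H}(b)$, $j\geq0$, give infinitely many members of $\mathcal{K}(\mu)$.
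\end{proof}

\section{Kernels in $\mathcal{K}(\mu)$ That Are Not Projections of the Szeg\H{o} Kernel}\label{S:notH2}

The remaining kernels arise by applying Theorem \ref{expansion} in $L^2(\lambda)$ to functions that vanish off $M$.

\begin{proof}[Proof of Theorem \ref{main}\textup{(c)}]
For $f\in L^2(\mu)$, put $\tilde f=f\chi_M$. Then
\begin{equation}\label{transfer}
\frac1B\norm{f}^2\leq\norm{\tilde f}_{L^2(\lambda)}^2=\int\frac{\abs{f}^2}{\varphi}\,d\mu\leq\frac1A\norm{f}^2,
\qquad\ip{f}{u_n}=\ip{\tilde f}{h_n}_{L^2(\lambda)},
\end{equation}
and the functions $\tilde f$ fill out the closed subspace $\chi_ML^2(\lambda)$. Theorem \ref{expansion} for $\lambda$ gives
\[ \norm{\tilde f}_{L^2(\lambda)}^2=\sum_n\abs{\ip{f}{u_n}}^2,\qquad\tilde f=\sum_n\ip{f}{u_n}e_n\quad\text{in }L^2(\lambda). \]
The first identity yields the frame bounds. Since $\mu\leq B\lambda$, the second shows that $\{u_n\}$ is dextrodual to $\{e_n\}$ in $L^2(\mu)$. By Lemma \ref{abel}, \eqref{K} is the kernel of $J(\lambda)$ for the norm $\norm{F^\ast}$ and belongs to $\mathcal{K}(\mu)$. The frame bounds say that this norm is equivalent to the $H^2$ norm.

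By \eqref{transfer}, $J(\lambda)=V_\lambda(\chi_ML^2(\lambda))$. So by (a) it is closed, and equals $\mathcal{H}(b_\lambda)$ if $\lambda(M)=1$. Suppose that $\lambda(M)<1$, and let $T$ be the operator of Section \ref{S:trace} for $\lambda$. Then $S^\ast V_\lambda=V_\lambda T$, because $T^\ast h_n=h_{n+1}$. Off $M$ we have $T\chi_M=-\lambda(M)e_{-1}\neq0$. Hence $S^\ast$ takes $V_\lambda\chi_M$ out of $J(\lambda)$.

A reproducing kernel determines its space and its norm \cite{Aro50}. If $K$ is an $H^2$ kernel, the two norms on $J(\lambda)$ must therefore agree, so that $\int\abs{f}^2\varphi^{-1}\,d\mu=\int\abs{f}^2\,d\mu$ for all $f$. Then $\varphi=1$ almost everywhere on $M$, and since both measures have mass one, $\lambda=\mu$.

Finally, choose a point $x$ that is not an atom of $\mu$, and take $\lambda=\eta\mu+(1-\eta)\delta_x$ with $0<\eta<1$. Here $\varphi=1/\eta$ on $M=[0,1)\setminus\{x\}$, and $K_0(0)=\norm{u_0}^2=\eta^2$. Different values of $\eta$ thus give different members of $\mathcal{K}(\mu)$, none of them an $H^2$ kernel.
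\end{proof}

\end{document}
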